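# Optimal certification of high-dimensional entanglement in mode-locked quantum frequency combs

Claude

*Autonomous unpublished manuscript*

## Summary

A quantum frequency comb can carry many ebits in the time and frequency of one photon pair, but the bounds in current use certify only part of this resource. In this article, we determine exactly the least entanglement of formation compatible with a given entropy of the arrival-time difference and the frequency sum. The result needs no assumption of purity, Gaussianity, or flat spectral phase, and it is attained at every value of the entropy. It exceeds the sum-and-difference bound of Schneeloch and Howland by more than 0.885 ebits wherever that bound is positive. We then add a term determined by one conjugate Franson visibility. The combined bound certifies asymptotically all the entanglement of a comb with Gaussian lines and a wide Gaussian envelope. On the same states, the coherence bound used for quantum frequency combs saturates near 2.43 ebits.

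## I. Introduction

High-dimensional entanglement raises the information that a photon pair can carry. Mode-locked quantum frequency combs (QFCs) supply it in one spatial mode, and their development has been reviewed by Chang, Cheng, Sarihan, and Wong [1]. Since tomography is impractical for large combs, the entanglement of formation $E_{of}$ must be bounded from the joint temporal intensity (JTI), the joint spectral intensity (JSI), and interference visibilities.

The certificate presented in [1] is the coherence bound [2, 3]:

$$E_{of}\ge-\log_2\left(1-\frac{B^2}{2}\right),\qquad B=\frac{2}{\sqrt{|C|}}\sum_{(j,k)\in C}\Big(|\langle j,j|\rho|k,k\rangle|-\sqrt{\langle j,k|\rho|j,k\rangle\langle k,j|\rho|k,j\rangle}\Big),\tag{1}$$

where $C$ is a set of bin pairs with $j<k$. It gave 1.89 ebits for a QFC [4]. Entropic methods have since reached 5.70 ebits with time and dispersive bases [5], and the bound of Schneeloch and Howland [6] has recently certified 28.28 ebits in a microring source [7].

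The latter experiment uses the time difference $u=t_s-t_i$ and the frequency sum $v=\omega_s+\omega_i$. We describe their spread by the entropic width $W=e^{h(u,v)}/2\pi e$, where $h$ is the differential entropy. From here on logarithms are natural, and we divide by $\ln 2$ to quote ebits. In its sum-and-difference form, the bound of [6] is $\ln 2\pi-h(u)-h(v)$, which is at most $\ln(1/eW)$.

For variances, the optimal bound is known. In 2003, Giedke et al. showed that two-mode squeezed states have the least entanglement for given variances of $u$ and $v$ [8], and Adesso and Gao have recently treated general covariance matrices [9, 10]. However, a covariance matrix cannot distinguish a mode-locked comb from an incoherent mixture of its lines.

For entropies, sharp results cover the two ends of the range. Lieb's inequality for ambiguity functions implies $W\ge1$ for separable states [11]; see also [12]. Qiu and Xiong recently proved the sharp Hausdorff–Young inequality for the Weyl transform [13], completing work of Klein and Russo [14]. Differentiating their inequality at exponent 2 gives the bound $\ln(e/4W)$, which becomes tight only as $W\to0$.

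Here we obtain the optimal bound for every $W$ (Theorem 1). It contains both ends and the variance bound of [8]. We then derive a bound adapted to the comb structure (Theorem 2), which gains a further 0.44 to 1 ebit on wide Gaussian combs.

The strategy of localizing a state with Gaussians and comparing second derivatives along $X$ and $iX$ appears in [13], and is related to Janson's proof of complex hypercontractivity [15]. Our new steps are to localize the conjugate variables as well, at a matched strength, and to establish the sign relation in Eq. (11).

## II. High-dimensional entanglement from joint temporal and spectral intensities

### A. The optimal entropic bound

Each photon has the state space $L^2(\mathbb R^n)$, with $\omega=-i\partial_t$ in each coordinate. One pair of time-frequency modes has $n=1$, and larger $n$ covers transverse coordinates or several pairs. For a pure state, $E(\psi)$ is the von Neumann entropy of the reduced state $\rho_s$. The quantity $E_{of}(\rho)$ is the infimum of the mean of $E$ over all discrete or continuous pure-state decompositions of $\rho$.

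The observables $z=(u,v)$ commute. For a pure state their joint density is $P=|f_\psi|^2$, where

$$f_\psi(u,v)=(2\pi)^{-n/2}\int\psi(t+u/2,\,t-u/2)\,e^{-iv\cdot t}\,dt.$$

We assume only that $\int P\ln(1+|z|)\,dz<\infty$, which allows Lorentzian and sinc-squared tails. We define

$$W=\frac{e^{h(P)/n}}{2\pi e}.\tag{2}$$

The extremal state is the double-Gaussian biphoton, or two-mode squeezed state:

$$\Psi_\tau(t_s,t_i)=\pi^{-n/2}\exp\left[-\frac{|t_s-t_i|^2}{4\tau}-\frac{\tau|t_s+t_i|^2}{4}\right],\qquad0<\tau\le1.\tag{3}$$

The components of $z$ are independent Gaussians of variance $\tau$, so $W=\tau$. By Mehler's formula, the Schmidt coefficients in each coordinate are geometric with ratio $(1-\tau)/(1+\tau)$. Hence $E(\Psi_\tau)=n\mathcal E(\tau)$, where

$$\mathcal E(\tau)=\frac{(1+\tau)^2}{4\tau}\ln\frac{(1+\tau)^2}{4\tau}-\frac{(1-\tau)^2}{4\tau}\ln\frac{(1-\tau)^2}{4\tau}=\ln\frac{e}{4\tau}+\sum_{k\ge1}\frac{\tau^{2k}}{k(4k^2-1)}.\tag{4}$$

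This function is decreasing. We set $\mathcal E(\tau)=0$ for $\tau\ge1$ and $\mathcal E(0)=\infty$.

**Theorem 1.** *Every biphoton state with a finite logarithmic moment satisfies*

$$E_{of}(\rho)\ge n\,\mathcal E(W).\tag{5}$$

*For every $W>0$, some state attains equality.*

Equality holds for $\Psi_W$ when $W\le1$. When $W>1$, it holds for the product state $\Psi_1$ with random Gaussian shifts added. Since $\rho^{\otimes k}$ has the same $W$ as $\rho$, Eq. (5) also bounds the regularized quantity $\lim_k E_{of}(\rho^{\otimes k})/k$.

No joint measurement of $u$ and $v$ is needed, because $h(P)\le h(u)+h(v)$, and these two entropies come from the JTI and the JSI. Independent detector jitter and replacement of a density by its histogram can only increase them, so the certified value remains valid.

Sections II.B to II.D prove Eq. (5).

### B. Second variation of the two entropies

Define, for $|x|<1$,

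$$\mu(x)=\frac{1-x^2}{x}\operatorname{artanh}x=1-\sum_{k\ge1}\frac{2x^{2k}}{4k^2-1}.\tag{6}$$

It takes values in $(0,1]$ and decreases with $x^2$. Fix $0<\tau<1$ and write $\mu=\mu(\tau)$. We will show that $\Psi_\tau$ minimizes $E+\mu h$:

$$E(\psi)+\mu h(P_\psi)\ge n\big[\mathcal E(\tau)+\mu\ln(2\pi e\tau)\big].\tag{7}$$

To differentiate the entropies, we regularize them. For $0<\delta\le1$, let $\phi_\delta(x)=\delta\ln\delta-(x+\delta)\ln(x+\delta)$, which increases to $-x\ln x$ as $\delta\downarrow0$. For a nonzero Schwartz function $\psi$, put

$$\Phi_\delta(\psi)=\|\psi\|^2\left[\operatorname{Tr}\phi_\delta(\rho_s)+\mu\int\phi_\delta(P)\,dz\right],$$

where $\rho_s$ and $P$ belong to the normalized state. By monotone convergence, $\Phi_\delta$ increases to $\Phi_0=\|\psi\|^2(E+\mu h)$, which is finite.

Since $\phi_\delta(x)/x$ is holomorphic off $(-\infty,-\delta]$, the functional $\Phi_\delta$ is real-analytic in the norm $\|\psi\|+\sup|f_\psi|$. We write $D\Phi_\delta$ and $D^2\Phi_\delta$ for its real derivatives at $\psi$, and abbreviate $D^2\Phi_\delta[X,X]$ to $D^2\Phi_\delta[X]$.

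For a real linear combination $R$ of the time and frequency operators, define

$$\Gamma^\delta_R(\psi)=\tfrac14\big(D^2\Phi_\delta[R\psi]-D^2\Phi_\delta[iR\psi]\big)=\operatorname{Re}\,\partial_\zeta^2\Phi_\delta(\psi+\zeta R\psi)\big|_{\zeta=0},$$

where $\partial_\zeta$ is the Wirtinger derivative. This quantity is homogeneous of degree two in $\psi$, so we take $\|\psi\|=1$. Write the Schmidt decomposition as $\psi=\sum_jc_j\,e_j\otimes e'_j$ with all $c_j>0$. The Schmidt modes are Schwartz functions, because each is the image of an $L^2$ function under the Schwartz kernel $\psi$.

**Lemma 1.** *Let $X=(R-\langle R\rangle)\psi$ and $X_{jk}=\langle e_j\otimes e'_k|X\rangle$. Then $|\Gamma_R^\delta|\le2\|X\|^2$, and as $\delta\downarrow0$ it converges to*

$$\Gamma^0_R=-\operatorname{Re}\sum_{j,k}\mu(\theta_{jk})X_{jk}X_{kj}-\mu\operatorname{Re}\int_{f_\psi\ne0}\frac{f_X^2\,\bar f_\psi^{\,2}}{|f_\psi|^2}\,dz,\qquad\theta_{jk}=\frac{c_k-c_j}{c_k+c_j}.\tag{8}$$

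*Proof.* By analyticity, we may treat $\zeta$ and $\bar\zeta$ as independent and set $\bar\zeta=0$. The squared norm becomes $1+\zeta\langle R\rangle$. With $\zeta'=\zeta/(1+\zeta\langle R\rangle)$, the normalized reduced state and density become

$$\rho_s+\zeta'K\quad\text{and}\quad|f_\psi|^2+\zeta'f_X\bar f_\psi,\qquad K=\operatorname{Tr}_i|X\rangle\langle\psi|.$$

For any analytic $G$, the second derivative of $(1+\zeta\langle R\rangle)G(\zeta')$ at zero equals $G''(0)$. Using $\phi_\delta'(x)=-1-\ln(x+\delta)$ and the resolvent formula for the logarithm, we obtain

$$\Gamma_R^\delta=-\operatorname{Re}\int_\delta^\infty\operatorname{Tr}\big[K(\rho_s+x)^{-1}K(\rho_s+x)^{-1}\big]dx-\mu\operatorname{Re}\int\frac{f_X^2\,\bar f_\psi^{\,2}}{|f_\psi|^2+\delta}\,dz.$$

The operator $K$ vanishes on $\ker\rho_s$ and has entries $K_{jk}=X_{jk}c_k$. In the first integral, the coefficient of $X_{jk}X_{kj}$ is therefore

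$$\int_\delta^\infty\frac{c_jc_k\,dx}{(c_j^2+x)(c_k^2+x)}\ \nearrow\ c_jc_k\,\frac{\ln c_j^2-\ln c_k^2}{c_j^2-c_k^2}=\mu(\theta_{jk})\le1,$$

with limit 1 when $c_j=c_k$. Finally, $\sum|X_{jk}X_{kj}|\le\|X\|^2=\int|f_X|^2$. This gives the bound, and dominated convergence gives the limit. ∎

**Lemma 2.** *Let $(A_s,A_i)$ be $(t_s,t_i)$ or $(\omega_s,-\omega_i)$, in any one coordinate. Then*

$$\Gamma^0_{A_s-A_i}+\tau^2\,\Gamma^0_{A_s+A_i}\le0.\tag{9}$$

*Proof.* Subtract the means from $A_s$ and $A_i$, and let $X^\pm=(A_s\pm A_i)\psi$. The matrices $a_{jk}=\langle e_j|A_s|e_k\rangle$ and $b_{jk}=\langle e'_k|A_i|e'_j\rangle$ are Hermitian, and $X^\pm_{jk}=a_{jk}c_k\pm c_jb_{jk}$. Introduce the square-summable Hermitian matrices

$$\alpha_{jk}=\tfrac12(c_j+c_k)(a_{jk}+b_{jk}),\qquad\beta_{jk}=\tfrac12(c_j+c_k)(a_{jk}-b_{jk}).$$

Suppressing the indices $jk$, we have $X^-=\theta\alpha+\beta$ and $X^+=\alpha+\theta\beta$ entry by entry. Because $\theta$ is real and antisymmetric,

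$$\begin{aligned}\operatorname{Re}X^-_{jk}X^-_{kj}&=|\beta|^2-\theta^2|\alpha|^2,&\qquad\|X^-\|^2&=\kappa+\sum\big(\theta^2|\alpha|^2+|\beta|^2\big),\\\operatorname{Re}X^+_{jk}X^+_{kj}&=|\alpha|^2-\theta^2|\beta|^2,&\qquad\|X^+\|^2&=\kappa+\sum\big(|\alpha|^2+\theta^2|\beta|^2\big).\end{aligned}\tag{10}$$

Here $\kappa\ge0$ is the squared norm outside $\operatorname{supp}\rho_s\otimes\operatorname{supp}\rho_i$. It is the same for both signs, since the outside parts of $A_s\psi$ and $A_i\psi$ lie in the orthogonal spaces $\ker\rho_s\otimes\operatorname{supp}\rho_i$ and $\operatorname{supp}\rho_s\otimes\ker\rho_i$.

The operator $A_s-A_i$ is a centered component of $z$, so it multiplies $f_\psi$ by a real function. The integral in Eq. (8) therefore equals $\|X^-\|^2$ for the minus sign. For the plus sign, its modulus is at most $\|X^+\|^2$. Inserting Eq. (10) gives

$$\begin{aligned}\Gamma^0_{A_s-A_i}+\tau^2\Gamma^0_{A_s+A_i}\le{}&\sum_{j,k}\big(\mu(\theta)-\mu(\tau)\big)(\theta^2-\tau^2)|\alpha|^2\\&-\sum_{j,k}\big(\mu(\theta)+\mu(\tau)\big)(1-\tau^2\theta^2)|\beta|^2-\mu(\tau)(1-\tau^2)\kappa.\end{aligned}\tag{11}$$

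Each term of the first sum is nonpositive because $\mu(x)$ decreases with $x^2$. The remaining contributions are nonpositive because $|\theta|<1$ and $\tau<1$. ∎

### C. Monotonicity along heterodyne trajectories

We now construct a random evolution that ends at $\Psi_\tau$ and whose drift is given by Eq. (9). It is a device of the proof and is not performed in the laboratory.

In each coordinate, take the two canonical pairs

$$(Q,Q')=\left(\frac{t_s-t_i}{\sqrt{2\tau}},\ \sqrt{\frac\tau2}(\omega_s-\omega_i)\right),\qquad\left(\sqrt{\frac\tau2}(t_s+t_i),\ \frac{\omega_s+\omega_i}{\sqrt{2\tau}}\right).$$

Each has $[Q,Q']=i$, and different pairs commute. The $2n$ annihilation operators $L_l=(Q_l+iQ'_l)/\sqrt2$ have $\Psi_\tau$ as their common vacuum. Let $N=\sum_lL_l^\dagger L_l$, and let $\mathcal P_M$ be the subspace with $N\le M$. It is finite-dimensional, consists of Schwartz functions, and is invariant under $N$ and every $L_l$.

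For a unit vector $\psi\in\mathcal P_M$, consider the linear heterodyne equation [16]:

$$d\psi_r=-\tfrac12N\psi_r\,dr+\sum_lL_l\psi_r\,dZ_l,\qquad\psi_{r=0}=\psi,\tag{12}$$

where the $Z_l$ are independent complex Brownian motions with $|dZ_l|^2=dr$. Its solution is

$$\psi_r=e^{-rN/2}\exp\Big(\sum_l\xi_l(r)L_l\Big)\psi,\qquad\xi_l(r)=\int_0^re^{-r'/2}\,dZ_l.$$

The solution never vanishes, and Itô's formula gives $\mathbb E\|\psi_r\|^2=1$. The second exponential is a polynomial in Gaussian variables of variance at most one. Hence all moments of $\|\psi_r\|$ are bounded uniformly in $r$, and $\psi_r$ converges almost surely to a random multiple of $\Psi_\tau$. By continuity and homogeneity,

$$\lim_{r\to\infty}\mathbb E\,\Phi_\delta(\psi_r)=\Phi_\delta(\Psi_\tau).\tag{13}$$

By Itô's formula, each mode contributes to the drift of $\Phi_\delta$ the term

$$-\tfrac12D\Phi_\delta[L^\dagger L\psi]+\tfrac14\big(D^2\Phi_\delta[L\psi]+D^2\Phi_\delta[iL\psi]\big).\tag{14}$$

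To simplify it, note that $e^{iR}$ is a product of local unitaries and only translates $P$. It therefore preserves $\Phi_\delta$, so $D\Phi_\delta[iR\psi]=0$ at every Schwartz $\psi$. Differentiating this identity in a Schwartz direction $X$ gives

$$D^2\Phi_\delta[X,iR\psi]=-D\Phi_\delta[iRX].\tag{15}$$

Since $2L^\dagger L=Q^2+Q'^2-1$, Eq. (15) with $X=iR\psi$ yields

$$2D\Phi_\delta[L^\dagger L\psi]=D^2\Phi_\delta[iQ\psi]+D^2\Phi_\delta[iQ'\psi]-D\Phi_\delta[\psi].$$

Next, expand $\sqrt2L\psi=Q\psi+iQ'\psi$ and $-i\sqrt2L\psi=Q'\psi-iQ\psi$. By Eq. (15), the cross terms add up to $2D\Phi_\delta[i[Q,Q']\psi]=-2D\Phi_\delta[\psi]$. Thus

$$2D^2\Phi_\delta[L\psi]+2D^2\Phi_\delta[iL\psi]=\sum_{R=Q,Q'}\big(D^2\Phi_\delta[R\psi]+D^2\Phi_\delta[iR\psi]\big)-2D\Phi_\delta[\psi].$$

The expression (14) therefore equals $\tfrac12(\Gamma^\delta_Q+\Gamma^\delta_{Q'})$. The stochastic integral has zero mean, by homogeneity and the moment bounds. Summing over the modes, we obtain

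$$\mathbb E\,\Phi_\delta(\psi_r)-\Phi_\delta(\psi)=\frac1{4\tau}\sum_{(A_s,A_i)}\int_0^r\mathbb E\big[\Gamma^\delta_{A_s-A_i}+\tau^2\Gamma^\delta_{A_s+A_i}\big](\psi_{r'})\,dr',\tag{16}$$

where the sum runs over the $2n$ pairs of Lemma 2.

Let $\delta\downarrow0$. Monotone convergence applies on the left. On the right, Lemma 1 bounds the integrand by a constant times $\|\psi_{r'}\|^2$, and Lemma 2 shows that the limit is nonpositive. Hence, for every $\delta$,

$$\Phi_0(\psi)\ge\mathbb E\,\Phi_0(\psi_r)\ge\mathbb E\,\Phi_\delta(\psi_r).$$

Taking $r\to\infty$ with Eq. (13), and then $\delta\downarrow0$, proves Eq. (7) on every $\mathcal P_M$.

### D. Extension to arbitrary biphoton states

We use three standard facts.

1. With the probability density $q\propto(1+|z|)^{-2n-1}$, we have $h(P)=-\int P\ln q-D(P\|q)$. Relative entropy is convex and lower semicontinuous. Hence $h$ is concave, and $\limsup h(P_k)\le h(P)$ whenever $P_k\to P$ in $L^1$ and the logarithmic moments converge to that of $P$.
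2. The von Neumann entropy is continuous on states of bounded oscillator energy [17].
3. A local measurement with one Kraus operator per outcome does not increase the mean of $E$. This follows from concavity of the entropy of the other photon.

First, let $\psi$ be a Schwartz function. Its normalized projections onto $\mathcal P_M$ converge to it in the Schwartz topology, so facts 1 and 2 give Eq. (7).

Second, let $\psi$ be any unit vector with finite $E$ and finite logarithmic moment. Measure each component $R$ of $t_s,\omega_s,t_i,\omega_i$ in turn, using the Kraus operators $(2\epsilon/\pi)^{1/4}e^{-\epsilon(R-y)^2}$ with $y\in\mathbb R$. Their product has a Schwartz integral kernel, so every conditional state is a Schwartz function and obeys Eq. (7).

Averaged over $y$, each measurement shifts the conjugate variable by Gaussian noise of variance $\epsilon$. The mean density is thus $P*\gamma_{2\epsilon}$, where $\gamma_{2\epsilon}$ is Gaussian with variance $2\epsilon$ per component. By facts 1 and 3, $E(\psi)+\mu h(P*\gamma_{2\epsilon})$ is at least the right side of Eq. (7). Since $\ln(1+|z|)$ is Lipschitz, fact 1 permits the limit $\epsilon\to0$.

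Finally, take any decomposition of $\rho$ with finite mean entanglement. If there is none, Eq. (5) is trivial. Almost every member has finite $E$ and finite logarithmic moment. Averaging Eq. (7) and using concavity of $h$ shows that $W>0$ and that

$$E_{of}(\rho)\ge n\big[\mathcal E(\tau)+\mu(\tau)\ln(\tau/W)\big].$$

For $W<1$, choose $\tau=W$. For $W\ge1$, there is nothing to prove. This completes the proof of Theorem 1. ∎

## III. High-dimensional frequency-bin entanglement in quantum frequency combs

### A. Certification with conjugate Franson interferometry

A QFC is entangled both across its lines and within each pair of lines. We now certify the two contributions together, with $n=1$.

Divide each spectrum into consecutive bins whose width is the free spectral range $\Delta\Omega$, with indices $m_s$ and $m_i$. Three measured quantities enter:

- The conjugate Franson visibility at frequency shift $\Delta\Omega$, which is $V=|\langle e^{i\Delta\Omega u}\rangle|$ [18, 19].
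- The crosstalk $H(m_s|m_i)$, the conditional Shannon entropy of the binned JSI.
- The entropic width $W'$ of the state $\rho'$ obtained by demultiplexing both photons into bins and pooling all outcomes.

**Theorem 2.** *If the crosstalk and the logarithmic moment of $\rho'$ are finite, then*

$$E_{of}(\rho)\ge\mathcal G(V)-H(m_s|m_i)+\mathcal E(W'),\tag{17}$$

*where*

$$\mathcal G(V)=\frac{2+V}{6}\ln\frac{3\pi e}{4(2+V)(1-V)}-(1-V).\tag{18}$$

*Proof.* We first show that every distribution $p$ on the integers satisfies

$$H(p)\ge\mathcal G(V_p),\qquad V_p=\sum_m\sqrt{p_mp_{m+1}}.\tag{19}$$

Assume $H(p)<\infty$, and let $c(x)$ interpolate $\sqrt{p_m}$ linearly between integers. Then

$$\int c^2=\Lambda=\frac{2+V_p}{3},\qquad\int c'^2=2(1-V_p).$$

The function $J(y)=-y^2\ln y^2$ has $J''=-2\ln y^2-6\ge-6$ on $(0,1]$. The trapezoid error formula on each unit interval gives

$$\int J(c)\,dx\le H(p)+\tfrac12\sum_m\big(\sqrt{p_{m+1}}-\sqrt{p_m}\big)^2=H(p)+1-V_p.$$

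Stam's inequality [20] states that $-\int g^2\ln g^2\ge\frac12\ln\big(\pi e/(2\int g'^2)\big)$ whenever $\int g^2=1$. With $g=c/\sqrt\Lambda$, it gives

$$\int J(c)\,dx\ge\frac\Lambda2\ln\frac{\pi e}{4\Lambda(1-V_p)}.$$

The last two displays prove Eq. (19). Moreover,

$$\mathcal G'(V)=1+\frac16\ln\frac{3\pi}{4(2+V)(1-V)}+\frac{2+V}{6(1-V)}$$

is positive and increasing on $[0,1)$, so $\mathcal G$ is increasing and convex.

Now let $\psi$ be pure with finite $E$, and let $p_m$ be its signal-bin distribution. The unitary $e^{i\Delta\Omega u}$ maps signal bin $m$ onto bin $m+1$. The Cauchy–Schwarz inequality then gives $V(\psi)\le V_p$, and so $H(m_s)\ge\mathcal G(V(\psi))$.

Measuring $m_s$ leaves pure states $\psi_m$. Holevo's bound [21], applied to the resulting ensemble of idler states, reads

$$E(\psi)-\sum_mp_mE(\psi_m)\ge I(m_s;m_i)=H(m_s)-H(m_s|m_i).$$

Measuring $m_i$ as well cannot increase the mean entanglement. Therefore

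$$E(\psi)\ge\mathcal G(V(\psi))-H(m_s|m_i)_\psi+\sum_{m,m'}p_{mm'}E(\psi_{mm'}).$$

We average this over a decomposition of $\rho$. The mean of $V(\psi)$ is at least $V$, the function $\mathcal G$ is increasing and convex, and conditional entropy is concave. The states $\psi_{mm'}$ form a decomposition of $\rho'$, so Theorem 1 bounds their mean entanglement by $\mathcal E(W')$ from below. ∎

The same proof applies with time and frequency exchanged. The bins then have duration $\Delta T$, and $V=|\langle e^{i\Delta Tv}\rangle|$ is the Franson visibility with both delays equal to $\Delta T$.

As an example, a conjugate Franson visibility of 96% has been reached [19]. If reproduced at the spacing of a comb, it would contribute $\mathcal G=2.78$ ebits to Eq. (17), and 99% would contribute 3.84 ebits.

### B. Saturation by Gaussian quantum frequency combs

Let $\chi$ be a biphoton whose smooth spectrum lies inside the central pair of bins. Consider the comb

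$$\psi=\sum_mc_m\,e^{im\Delta\Omega u}\chi,\qquad c_m\propto e^{-m^2/4\sigma^2},\qquad\sum_mc_m^2=1.\tag{20}$$

Its terms occupy distinct bins of both photons. Writing $H=-\sum c_m^2\ln c_m^2$, we have exactly

$$E(\psi)=H+E(\chi),\qquad V=\sum_mc_mc_{m+1},\qquad H(m_s|m_i)=0,\qquad W'=W(\chi).$$

Take $\chi$ to be a smooth spectral truncation of $\Psi_\tau$. As $\Delta\Omega\to\infty$, it converges to $\Psi_\tau$ in the Schwartz topology, and $E(\chi)-\mathcal E(W')\to0$.

As $\sigma\to\infty$, Poisson summation gives $H=\frac12\ln(2\pi e\sigma^2)+o(1)$ and $1-V=(1+o(1))/8\sigma^2$. Substitution in Eq. (18) gives $H-\mathcal G(V)\to0$.

The difference between the two sides of Eq. (17) thus tends to zero for every $\tau\in(0,1]$, while the entanglement itself diverges. The full curve of Theorem 1 is needed here, since each line pair of a high-dimensional comb may be only weakly entangled.

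## IV. Entanglement certification with quantum frequency combs

### A. Comparison with earlier bounds

We evaluate the earlier bounds on the states of Eq. (20), in the same limits. Table 1 collects the results.

For Eq. (1) in the frequency-bin basis, $B^2/2=(\sum_{C'}c_jc_k)^2/|C'|$, where $C'$ contains both orderings of each pair in $C$. At fixed size, the sum is largest on a disc. For a disc of squared radius $4\sigma^2x$, the ratio tends to $2(1-e^{-x})^2/x$, whose maximum is about 0.8145. Equation (1) therefore saturates near 2.43 ebits.

The lines in Eq. (20) have disjoint spectra, so the comb has the same covariance matrix as their incoherent mixture. No covariance bound can then certify more than $E(\chi)$.

For the entropic bounds, mode-locking multiplies both $P$ and the JTI of one line pair by $g(u)=|\sum_mc_me^{im\Delta\Omega u}|^2$. The period average of $g$ is 1, and that of $g\ln g$ is $H-\ln(e/2)+o(1)$. Both $h(P)$ and $h(t_s|t_i)$ fall by the latter amount, while $h(\omega_s|\omega_i)$ is unchanged. Using the Gaussian values for $\Psi_\tau$, we find, up to vanishing terms,

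$$\ln W=\ln\frac{e\tau}{2}-H,\qquad h(t_s|t_i)+h(\omega_s|\omega_i)=\ln\frac{\pi e^2\tau}{1+\tau^2}-H.$$

The true entanglement is $H+\mathcal E(\tau)$.

**TABLE 1. Ebits left uncertified in a wide Gaussian quantum frequency comb.**

| Bound | Separable line pairs ($\tau=1$) | Narrow pump ($\tau\to0$) |
|---|---|---|
| Coherence bound, Eq. (1) [1–4] | unbounded | unbounded |
| Covariance bounds [8–10] | unbounded | unbounded |
| $\ln2\pi-h(u)-h(v)$ [6, 7] | 1.885 | 1.328 |
| $\ln2\pi-h(t_s\mid t_i)-h(\omega_s\mid\omega_i)$ [6] | 0.885 | 1.328 |
| $\ln(e/4W)$, implied by [13] | 1 | 0.443 |
| Eq. (17) | 0 | 0 |

Theorem 1 also applies to published data. The entropies reported in [7], which use the raw timing histogram, gave 27.65 ebits there and give 28.5 ebits in Eq. (5). The fitted widths, which gave 28.28 ebits, give 29.2 ebits, although this second figure already follows from [8]. At such small $W$, Eq. (5) is numerically indistinguishable from its asymptote $\ln(e/4W)$.

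### B. Doubly- and singly-filtered quantum frequency combs

For the filtered combs of [1], the amplitude in $u$ has peaks at multiples $k\Delta T$ of the round-trip time. Their heights are proportional to $e^{-\pi|k|/F}$, where $F$ is the finesse. All integers $k$ occur with double filtering, and only $k\ge0$ with single filtering.

We take rectangular peaks of width $w\le\Delta T$, corresponding to sinc phase matching, and a Gaussian frequency sum of standard deviation $\sigma_p$. Then $h(u)=H_F+\ln w$, where summing the geometric series gives

$$H_F^{\text{doubly}}=\ln\coth\frac\pi F+\frac{2\pi/F}{\sinh(2\pi/F)},\qquad H_F^{\text{singly}}=-\ln\big(1-e^{-2\pi/F}\big)+\frac{2\pi/F}{e^{2\pi/F}-1}.$$

Every state with these two marginal distributions, whatever its purity or phase, satisfies

$$E_{of}\ge\mathcal E\!\left(\frac{\sigma_p\,w\,e^{H_F}}{\sqrt{2\pi e}}\right).\tag{21}$$

For large $F$, the factor $e^{H_F}$ is asymptotic to $eF/\pi$ with double filtering and to $eF/2\pi$ with single filtering. With the same narrow pump, single filtering thus certifies one more ebit.

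The corresponding standard deviations of $u$ are asymptotic to $F\Delta T/(\sqrt2\pi)$ and $F\Delta T/2\pi$. In the narrow-pump limit, Eq. (21) therefore exceeds the variance bound of [8] by more than $\log_2(\Delta T/w)$ ebits in both configurations.

## V. Summary

We have found the exact minimum of the entanglement of formation at a given entropy of the time difference and frequency sum, for any number of modes. Double-Gaussian biphotons attain it, so no bound that depends only on this entropy can be larger. Adding one conjugate Franson visibility and the frequency-bin crosstalk gives a certificate that is asymptotically lossless for Gaussian QFCs.

These results assume trusted measurements on the detected pairs and knowledge of the relevant distributions, including their tails. They concern the entanglement of formation and do not improve the distillation rates in [5, 6]. For strongly asymmetric correlations, conditional-entropy or covariance bounds can still be larger. The optimal certificate that uses the complete JTI and JSI of a comb with Lorentzian lines remains open.

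## Data Availability

No experimental or simulated data were generated. All numbers are evaluations of the stated formulas or are quoted from the cited works.
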